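\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\sN}{{\mathcal{N}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sI}{{\mathcal{I}}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Sharp bounds for signature pairs of positive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $r(z,\bar z)\norm{z}^{2d}$ is a squared norm on $\C^n$, then Macaulay's
theorem imposes an inequality on the signature pair $(N_+,N_-)$ of $r$.
We prove that every pair satisfying this inequality occurs, provided
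$N_+\geq n$ and $d=1$, or $N_+\geq 2^{n-1}(1+75n^3/d)$. The constant
$2^{n-1}$ is best possible. In particular, the bound of Halfpap and Lebl on
$N_-/N_+$ is sharp for all $n$ and $d$. For $n=3$ we find all signature
pairs, and we prove that the smaller ratio suggested by Halfpap and Lebl is
the optimal one for diagonal polynomials.
\end{abstract}

\maketitle

\section{Introduction}

A real polynomial $r(z,\bar z)$ on $\C^n$ is a \emph{squared norm} if it
equals $\norm{f(z)}^2$ for a holomorphic polynomial mapping $f$. Positivity
does not imply this property. However, by a theorem of
Quillen~\cite{Quillen} and of Catlin and D'Angelo~\cite{CD}, a bihomogeneous
polynomial that is positive away from the origin becomes a squared norm
after multiplication by $\norm{z}^{2d}$ for some $d$. The bihomogeneous
polynomials for which a given $d$ suffices form the class $\Psi_d$.

To measure how far $r$ is from being a squared norm, write
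\begin{equation}\label{eq:decomp}
r(z,\bar z)=\sum_{j=1}^{N_+}|f_j(z)|^2-\sum_{j=1}^{N_-}|g_j(z)|^2
\end{equation}
with linearly independent holomorphic polynomials $f_j,g_j$. The
\emph{signature pair} $(N_+,N_-)$ depends only on $r$. Fix $n\geq2$ and
$d\geq1$, and put
\[
L=\binom{n-1+d}{d}.
\]
We say that a pair $(N_+,N_-)$ \emph{occurs} if it is the signature pair of a
nonzero real polynomial $r$ for which $r(z,\bar z)\norm{z}^{2d}$ is a squared
norm. We will see that $r$ can then be chosen in $\Psi_d$.

Halfpap and Lebl~\cite{HL} proved that $N_-/N_+<L-1$ for every pair that
occurs. They showed that the constant is sharp if $d=1$ or $n=2$, and they
expected it not to be sharp in general. Grundmeier and Halfpap~\cite{GH}
refined the inequality using Macaulay's theorem, and
Gao~\cite[Theorem 4.2]{Gao} gave the refinement a form that does not involve
the degree of $r$. Each integer $k\geq1$ has a unique expansion
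$k=\sum_{i=j}^{n-1}\binom{k_i}{i}$ with $k_{n-1}>\dots>k_j\geq j\geq1$. Set
\[
\mu(k)=\sum_{i=j}^{n-1}\binom{k_i+d}{i}.
\]
The refined necessary condition is
\begin{equation}\label{eq:main}
\mu(N_++N_-)\leq L\,N_+ .
\end{equation}
Our main result says that there is no other condition unless $N_+$ is small.

\begin{thm}\label{thm:main}
Let $n\geq2$ and $d\geq1$.
\begin{enumerate}[(i)]
\item If $d=1$ and $N_+\geq n$, then $(N_+,N_-)$ occurs if and only if
\eqref{eq:main} holds.
\item If $N_+\geq2^{n-1}(1+75n^3/d)$, then $(N_+,N_-)$ occurs if and only if
\eqref{eq:main} holds.
\item If $2\leq N_+<2^{n-1}$ and $d$ is sufficiently large in terms of $n$,
then some pair $(N_+,N_-)$ satisfies \eqref{eq:main} and does not occur.
\end{enumerate}
\end{thm}

The threshold in (ii) is bounded independently of $d$. For large $d$ it
admits every $N_+>2^{n-1}$, so by (iii) it misses the optimal range by at
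most one value of $N_+$.

\begin{cor}\label{cor:ratio}
Fix $n$ and $d$. As $N_+\to\infty$, the largest $N_-$ for which $(N_+,N_-)$
occurs is
\[
(L-1)N_+-\left(\frac{d(n-1)}{((n-1)!)^{1/(n-1)}}+o(1)\right)
(LN_+)^{\frac{n-2}{n-1}} .
\]
In particular, the bound $N_-/N_+<L-1$ is sharp for all $n$ and $d$.
\end{cor}

All pairs $(N_+,0)$ with $N_+\geq1$ occur. In three variables we determine
all the others.

\begin{thm}\label{thm:three}
Let $n=3$, $d\geq1$, and $N_-\geq1$. The pair $(N_+,N_-)$ occurs if and only
if either
\begin{enumerate}[(i)]
\item $N_+\geq4$ and \eqref{eq:main} holds, or
\item $N_+=3$ and $N_++N_-\leq(d+4)(d+5)/6$.
\end{enumerate}
\end{thm}

The examples in~\cite{HL} are \emph{diagonal}, meaning that the $f_j$ and
$g_j$ are monomials. For $n=3$, Halfpap and Lebl report diagonal examples
with ratio approaching $\lfloor(d+2)^2/3\rfloor-1$, and they suggest from
computer experiments that this value may be optimal. By
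Corollary~\ref{cor:ratio} it is not optimal in $\Psi_d$ when $d>1$. We show
that it is optimal among diagonal polynomials.

\begin{thm}\label{thm:diag}
Let $r\neq0$ be a diagonal real polynomial on $\C^3$ such that
$r(z,\bar z)\norm{z}^{2d}$ is a squared norm. Then
\[
N_-\leq\left(\left\lfloor\frac{(d+2)^2}{3}\right\rfloor-1\right)(N_+-1),
\]
and the constant cannot be lowered.
\end{thm}

\begin{remark}
For $n\geq4$ and $d\geq2$ we have not been able to decide whether
\eqref{eq:main} is sufficient for all $N_+\geq2^{n-1}$. Nor do we classify
the pairs below our thresholds when $n\geq4$. Brooks, Grundmeier, and
Schenck~\cite{BGS} showed that pairs $(N_+,1)$ with $N_+<n$ then occur
already for $d=1$.
\end{remark}

The problem is one about generating a space of forms by few of its elements.
When $N_++N_-$ is the dimension of the space of \emph{all} forms of some
degree $m$, it is closely tied to Fr\"oberg's conjecture~\cite{Froberg} in
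degree $m+d$. That conjecture was proved for $d=1$ by Hochster and
Laksov~\cite{HoL}, for $n=3$ by Anick~\cite{Anick}, and for $d=2<m$ by Boij,
Dannetun, and Lundqvist~\cite{BDL}. For any $d$, Nenashev~\cite{Nenashev}
showed that $P$ general forms of degree $m$ generate all forms of degree
$m+d$ once $P\geq\binom{n-1+m+d}{n-1}/L+L$. Combined with
Lemma~\ref{lemma:reduce} below, his theorem already gives the last sentence
of Corollary~\ref{cor:ratio}, although we have not seen this pointed out.
For the exact statements we must treat arbitrary lexicographic segments,
which have base loci.

Our main tool for $d>1$ is the tangent space computation for catalecticant
varieties, as in Iarrobino and Kanev~\cite{IK}. We combine it with an estimate
for the square of a space of forms. Theorem~\ref{thm:diag} is a discrete
version of Januszewski's theorem~\cite{Jan} on covering the plane by
translates of a triangle, and its proof adapts the decomposition into
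staircases used for that problem; see~\cite{SW}.

\section{Preliminaries}

Let $R=\C[z_1,\dots,z_n]$ and let $R_j$ be the space of forms of degree $j$.
Throughout,
\[
e=n-1,\qquad b_e(x)=\binom{x+e}{e}=\prod_{i=1}^e\frac{x+i}{i},
\qquad x_+=\max(x,0).
\]
Thus $\dim R_j=b_e(j)$ for $j\geq0$, $L=b_e(d)$, and
$b_e(x)-b_e(x-1)=b_{e-1}(x)$. The product $UU'$ of two subspaces is the span
of the products of their elements. If both are nonzero, comparing leading
monomials gives
\begin{equation}\label{eq:sum}
\dim UU'\geq\dim U+\dim U'-1 .
\end{equation}
The necessity of the condition $VR_d=WR_d$ in the next lemma goes back to
D'Angelo~\cite{DAngelo}; see also~\cite{GH}.

\begin{lemma}\label{lemma:reduce}
A pair $(N_+,N_-)\neq(0,0)$ occurs if and only if for some $m$ there are
subspaces $V\subset W\subset R_m$ with $\dim V=N_+$, $\dim W=N_++N_-$, and
$VR_d=WR_d$.
\end{lemma}

\begin{proof}
Given \eqref{eq:decomp}, let $V$ be the span of the $f_j$, and $W$ the span
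of the $f_j$ and $g_j$. We have $r\norm{z}^{2d}=\norm{F}^2-\norm{G}^2$, where
the components of $F$ and $G$ are positive multiples of the $z^\alpha f_j$
and $z^\alpha g_j$, $|\alpha|=d$. If this is a squared norm, its coefficient
matrix is positive semidefinite. A linear functional that kills the
components of $F$ then kills those of $G$, and so $VR_d=WR_d$.

To make $V$ and $W$ homogeneous, choose $K$ greater than all degrees in $W$
and substitute $z=x_1^K\cdot(x_1,\dots,x_{n-1},1)$. This substitution is
injective on $W$ and takes $R_d$ onto $x_1^{Kd}\C[x]_{\leq d}$. Now
homogenize the images of $V$ and $W$ to a common degree.

Conversely, extend a basis $f$ of $V$ to a basis $(f,g)$ of $W$. If
$VR_d=WR_d$, then $G=CF$ for a matrix $C$. Hence
$\norm{f}^2-\varepsilon\norm{g}^2\in\Psi_d$ for small $\varepsilon>0$.
\end{proof}

A space spanned by monomials is \emph{strongly stable} if it contains
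$uz_i/z_j$ whenever it contains the monomial $u$, $z_j$ divides $u$, and
$i<j$. An example is a \emph{lex segment}, the span of the first $k$
monomials of $R_m$ in the lexicographic order with $z_1>\dots>z_n$. Lex
segments of the same dimension differ by a factor $z_1^a$. Macaulay's
theorem~\cite{Macaulay} says that $\dim WR_d\geq\mu(\dim W)$ for every
nonzero $W\subset R_m$, with equality for lex segments. With
Lemma~\ref{lemma:reduce}, it gives the necessity of \eqref{eq:main}. The
function $\mu$ is strictly increasing.

We write $P$ for $N_+$. The \emph{extremal segment} for $P$ is the lex
segment $W$ of largest dimension with $\dim WR_d\leq LP$. In
Lemma~\ref{lemma:reduce} we may replace $V$ and $W$ by any two nested spaces
between them. Hence \eqref{eq:main} is sufficient for $N_+=P$ as soon as the
extremal segment contains $P$ elements that \emph{generate} $WR_d$, that is,
whose span $V$ satisfies $VR_d=WR_d$.

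For a linear functional $\lambda$ on $WR_d$, put
\[
A_\lambda=\{a\in R_d:\lambda(aW)=0\},\qquad
B_\lambda=\{w\in W:\lambda(wR_d)=0\}.
\]
These spaces have the same codimension, which is positive if $\lambda\neq0$.
A subspace $V$ fails to generate $WR_d$ exactly when $V\subset B_\lambda$ for
some $\lambda\neq0$.

We also use generic initial spaces for the reverse lexicographic order; see
\cite{Green}. The generic initial space of $U\subset R_m$ is strongly stable
and has the same dimension as $U$. Its restriction to $z_n=0$ has the same
dimension as the restriction of $U$ to a general hyperplane. Passing to it
does not increase $\dim UR_j$ or $\dim U^2R_j$. The following weak forms of
the theorems of Green and Macaulay are well known.

\begin{lemma}\label{lemma:green}
Suppose $U\subset R_m$ and $\dim U\geq b_e(x)$ for a real $x\geq0$.
\begin{enumerate}[(i)]
\item The restriction of $U$ to a general hyperplane has dimension at least
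$b_{e-1}(x)$.
\item $\dim UR_1\geq b_e(x+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $e+m$, noting that (ii) is trivial in one variable. We may
assume that $U$ is strongly stable and $\dim U=b_e(x)$. Write
$U=U_0\oplus z_nU'$ with $U_0$ free of $z_n$. Since $U'R_1\subset U$, part
(ii) in degree $m-1$ gives $\dim U'\leq b_e(x-1)$, which proves (i). Part
(ii) for $U_0$ now gives $\dim UR_1\geq\dim U+b_{e-1}(x+1)=b_e(x+1)$.
\end{proof}

\begin{lemma}\label{lemma:line}
Suppose the elements of $W\subset R_m$ have no common factor, and the
restriction of $W$ to a general line has dimension $w$. Then the restriction
of $WR_j$ to that line has dimension at least $\min(w+2j,\,m+j+1)$.
\end{lemma}

\begin{proof}
The line misses the common zeros of $W$, so we have a surjection
$\sO^w\to\sO(m)$ on $\bP^1$ with some kernel $\bigoplus\sO(-a_i)$. The
restriction of $WR_j$ has codimension $\sum(a_i-1-j)_+$. This number is
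$m+1-w$ for $j=0$, and it decreases strictly until it vanishes.
\end{proof}

\section{The case $d=1$}

For a lex segment $W$, put $\rho(W)=(\dim WR_1)/n$. If $A\subset R_1$ is
spanned by variables, let $c(A)$ be the number of pairs $i<j$ with
$z_i\notin A$ and $z_j\in A$.

\begin{lemma}\label{lemma:d1}
Let $W\subset R_m$ be a lex segment and let $A$ be spanned by $s$ variables.
Suppose that either $\dim W\geq n$ and $\epsilon=0$, or $\dim W\geq2n-1$ and
$\epsilon=1$. Then
\[
\dim AW\geq s\rho(W)+\epsilon\,c(A).
\]
\end{lemma}

\begin{proof}
We use induction on $n+\dim W$, the case $n=1$ being trivial. We may take
$m\geq2$. The hypothesis says that $W$ contains $z_1^{m-1}R_1$ if
$\epsilon=0$, and $z_1^{m-2}\langle z_1,z_2\rangle R_1$ if $\epsilon=1$.
Write $W=W_0\oplus z_nW'$, where $W_0$ is a lex segment in the first $n-1$
variables and $W'\neq0$ is a lex segment in $R_{m-1}$. Then $W_0$ satisfies
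the hypothesis with the same $\epsilon$. Put $\rho=\rho(W)$, and let $\rho_0$
be $\rho(W_0)$ computed in $n-1$ variables.

Let $x_i$ count the monomials of $W$ whose last variable is $z_i$. By strong
stability, $\dim WR_1=\sum(n+1-i)x_i$. Therefore
\begin{equation}\label{eq:rho}
n\rho-(n-1)\rho_0=\dim W,\qquad
\rho-\rho_0=\frac{1}{n(n-1)}\sum_{i=2}^n(i-1)x_i .
\end{equation}
As $x_i\geq2\epsilon$ for $i\geq2$, we get $\rho-\rho_0\geq\epsilon$.
Iterating this shows that $\rho_0\geq n-1$ whenever $\dim W\geq2n-1$.

Suppose $z_n\in A$. Let $A_0$ be spanned by the other variables of $A$, and
put $t=n-s$. Then
\[
\dim AW\geq\dim W+\dim A_0W_0
\geq n\rho-t\rho_0+\epsilon(c(A)-t)\geq s\rho+\epsilon\,c(A).
\]

Suppose $z_n\notin A$. Then $\dim AW=\dim AW_0+\dim AW'$, and it is enough to
show that $\dim AW'\geq s(\rho-\rho_0)$. Let $g=\dim W'$. If $g<n$, then
$W'=z_1^{m-2}\langle z_1,\dots,z_g\rangle$ and
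$W\subset z_1^{m-2}\langle z_1,\dots,z_{g+1}\rangle R_1$. So $x_i\leq g+1$,
and
\[
\dim AW'\geq sg-\binom{\min(s,g)}{2}\geq\frac{s(g+1)}2\geq s(\rho-\rho_0).
\]
If $g\geq n$, then $\dim W\geq\dim W'R_1\geq2n-1$, so $\rho_0\geq n-1$. The
monomials of $W$ outside $W'R_1$ are consecutive and not divisible by $z_n$,
so there are at most $n-1$ of them. By \eqref{eq:rho},
$n(\rho-\rho_0)=\dim W-\rho_0\leq n\rho(W')$. The inductive hypothesis for
$W'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $W$ be the extremal segment for $P\geq n$. Then $\rho(W)\leq P$, and
$\dim W\geq2n-1$ because $\mu(2n-1)=n^2$. The group of invertible
substitutions $z_j\mapsto\sum_{i\leq j}a_{ij}z_i$ preserves $W$. Its orbits
on the subspaces of $R_1$ are the Schubert cells. Each cell contains one
space $A$ spanned by variables and has dimension $c(A)$.

Fix such an $A$ of codimension $t\geq1$. By Lemma~\ref{lemma:d1}, the
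functionals $\lambda$ with $A_\lambda$ in the cell of $A$ form a set of
dimension at most
\[
c(A)+\dim WR_1-\dim AW\leq t\rho(W)\leq tP.
\]
For each of them, $B_\lambda^P$ has codimension $tP$ in $W^P$. Hence the set
of pairs $(f,\lambda)$ with $\lambda\neq0$ and $f\in B_\lambda^P$ has
dimension at most $\dim W^P$. Its nonempty fibers over $W^P$ have positive
dimension, since $\lambda$ can be scaled. So the fiber over a general $f$ is
empty, and such an $f$ generates $WR_1$.
\end{proof}

\section{Squares of spaces of forms}

For $d>1$ there are in general infinitely many orbits of spaces $A_\lambda$.
We will instead bound tangent spaces, which are annihilated by products of
two elements of $A_\lambda$. For $A\subset R_d$ and $j\geq2d$, let $q_j(A)$
be the codimension of $A^2R_{j-2d}$ in $R_j$. Put $\bar L=b_{e-1}(d)$.

\begin{lemma}\label{lemma:square}
Let $d\geq0$. Suppose $A\subset R_d$ has codimension $\tau L$, and its
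restriction to a general hyperplane has codimension $\sigma\bar L$. Then for
$2d\leq j\leq E$,
\begin{gather}
q_j(A)\leq\tau b_e(E)-(\tau-\sigma)\bigl(b_e(E)-2^eL\bigr),\label{eq:square}\\
\tau-\sigma\geq\frac{d+1}{e(d+e)}\,\tau(1-\sigma).\label{eq:gain}
\end{gather}
In particular,
\begin{equation}\label{eq:crude}
q_j(A)\leq\tau\max\bigl(b_e(E),2^eL\bigr),
\end{equation}
an inequality that also holds trivially in one variable.
\end{lemma}

\begin{proof}
We may assume that $A$ is nonzero and strongly stable. Define a monomial
ideal $J$ by $J_k=\{u:z_n^{d-k}u\in A\}$ for $k\leq d$, and $J_k=AR_{k-d}$
for $k\geq d$. Strong stability shows that $J$ is an ideal and that $z_n$ is
not a zero divisor on $R/J$. Let $h$ be the Hilbert function of $R/J$. Then
$h(k)-h(k-1)$ is the Hilbert function of $R/(J,z_n)$. By
Lemma~\ref{lemma:green}\,(ii), its ratio to $b_{e-1}(k)$ is nonincreasing for
$k\geq0$. This ratio equals $\sigma$ at $k=d$. Summing, we find
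\begin{equation}\label{eq:concave}
h(k)\leq\tau L+\sigma(\dim R_k-L)\qquad\text{for all }k\in\Z.
\end{equation}

Each monomial of degree $j$ is uniquely of the form $vu^2$, where $v$ is one
of the $2^e$ squarefree monomials with $\deg v\equiv j \pmod 2$. Let
$k=\deg u=(j-\deg v)/2$. If $u\in J$, then $vu^2\in A^2R_{j-2d}$. This is
clear for $k\geq d$. For $k<d$ we have $\deg v\geq2(d-k)$, and we use
$uR_{d-k}\subset A$ twice. Summing \eqref{eq:concave} over $v$ gives
$q_j(A)\leq2^e\tau L+\sigma(b_e(j)-2^eL)$, and \eqref{eq:square} follows.

Next write $\dim A=b_e(x)$ with $0\leq x\leq d$.
Lemma~\ref{lemma:green}\,(i) gives $1-\tau\leq(1-\sigma)\frac{x+e}{d+e}$, that
is, $\tau-\sigma\geq(1-\sigma)\frac{d-x}{d+e}$. Also
\[
1-\tau=\prod_{i=1}^e\frac{x+i}{d+i}\geq1-\frac{e(d-x)}{d+1}.
\]
These two inequalities give \eqref{eq:gain}. Finally, \eqref{eq:crude} follows
from \eqref{eq:square} and $0\leq\sigma\leq\tau$.
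\end{proof}

A lex segment singles out the hyperplane $z_1=0$, which need not be general
for $A$. From now on a bar denotes restriction to this hyperplane, so
$\bar R=\C[z_2,\dots,z_n]$. For $A\subset R_d$ put
$A^-=\{a\in R_{d-1}:z_1a\in A\}$ and $L^-=b_e(d-1)$. We write
\[
\codim A=\tau L,\qquad\codim A^-=\tau^-L^-,\qquad\codim\bar A=\theta\bar L,
\qquad\omega=1-\min(\tau,\theta).
\]
Then $L=L^-+\bar L$, $L^-=d\bar L/e$, and $\tau L=\tau^-L^-+\theta\bar L$.
For $m\geq d+1$, let $\beta(A)$ be the codimension of
\[
A^2R_{m-d-1}+z_1(A^-)^2R_{m-d}
\]
in $R_{m+d-1}$. Clearly
\begin{equation}\label{eq:beta}
\beta(A)\leq q_{m+d-1}(A),\qquad
\beta(A)\leq q_{m+d-2}(A^-)+q_{m+d-1}(\bar A).
\end{equation}
We also record that for $j\geq d$ the factors of
$b_e(j)/L=\prod_{i=1}^e\frac{j+i}{d+i}$ are nonincreasing in $i$. Hence
\begin{equation}\label{eq:ratios}
\frac{b_e(j-1)}{L^-}\geq\frac{b_e(j)}{L},\qquad\text{and}\qquad
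b_e(j)\geq2^eL\ \Longrightarrow\ b_{e-1}(j)\geq2^{e-1}\bar L .
\end{equation}

\begin{lemma}\label{lemma:key}
Let $m\geq d+1$ and $E\geq m+d$. Suppose $b_e(E-1)=(2^e+\gamma)L$ with
$\gamma\geq0$. Then for every $A\subset R_d$ and $0\leq Y\leq b_{e-1}(E)$,
\[
\beta(A)+\theta Y\leq\tau\bigl(b_e(E-1)+Y\bigr)
-\frac{\gamma d}{e^3}\,\bar L\,\tau\omega .
\]
\end{lemma}

\begin{proof}
Suppose first that $\theta\leq\tau$. We have $\sigma\leq\theta$ by
semicontinuity, so $1-\sigma\geq\omega$. The first bound in \eqref{eq:beta}
and Lemma~\ref{lemma:square} give
$\beta(A)\leq\tau b_e(E-1)-\gamma(d+1)e^{-2}\bar L\tau\omega$, which suffices.

Now suppose $\theta>\tau$, so that $\tau^-<\tau$ and $\omega=1-\tau$. Put
$\eta=\frac{d}{e(d+e-1)}$ and $M=b_e(E-1)+Y$. In the second bound of
\eqref{eq:beta}, apply \eqref{eq:square} and \eqref{eq:gain} to $A^-$, and
\eqref{eq:crude} to $\bar A$. Using \eqref{eq:ratios}, we obtain
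\begin{align*}
\beta(A)+\theta Y
&\leq\tau^-b_e(E-2)+\theta\bigl(M-b_e(E-2)\bigr)-\gamma\eta L^-\tau^-\omega\\
&=\tau M-(\theta-\tau^-)G-\gamma\eta L^-\tau^-\omega,
\end{align*}
where $G=b_e(E-2)-ML^-/L$.

To estimate $G$, apply \eqref{eq:square} with $j=E$ to the space
$z_1R_{d-1}$. For this space $q_E=b_e(E)-b_e(E-2)$, and the two relative
codimensions are $\frac{e}{d+e}$ and $\frac{e-1}{d+e-1}$. As $M\leq b_e(E)$,
we get
\[
G\geq b_e(E-2)-b_e(E)\frac{L^-}{L}
\geq\frac{d\,\gamma L}{(d+e)(d+e-1)}=\gamma\eta\bar L .
\]
Since $\bar L(\theta-\tau^-)=L(\tau-\tau^-)\geq L^-(\tau-\tau^-)\omega$, we
conclude that $\beta(A)+\theta Y\leq\tau M-\gamma\eta L^-\tau\omega$. Finally,
$\eta L^-\geq d\bar L/e^3$ because $d+e-1\leq de$.
\end{proof}

\section{The case of arbitrary $d$}

Let $W\subset R_m$ be spanned by monomials. For a monomial $v$ of degree
$m-d$, put $W:v=\{a\in R_d:va\in W\}$. For $A\subset R_d$ define
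\[
S(A,W)=\sum_v v\,\bigl(A\cap(W:v)\bigr)^2\subset WR_d,
\]
the sum being zero if $m<d$.

\begin{lemma}\label{lemma:tangent}
Suppose no $P$ elements of $W$ generate $WR_d$, and let $\Omega\subset W^P$ be
a nonempty Zariski open set. Then there are $f\in\Omega$, a functional
$\lambda$ with $f\in B_\lambda^P$, and a subspace $\sN\subset WR_d$ such that
\begin{enumerate}[(i)]
\item $\codim\sN>P\codim A_\lambda$;
\item $\sN$ contains $A_\lambda B_\lambda$;
\item $\sN$ contains $S(A_0,W_0)$ whenever $W_0\subset W$ is spanned by
monomials and $\lambda(A_0W_0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $\Omega$, the pairs $(f,\lambda)$ with
$f\in\Omega\cap B_\lambda^P$ form a vector bundle of positive rank over
$\Omega$. Consider the finitely many pairings $(x,y)\mapsto\lambda(xy)$ on
$X\times Y$, where $X\subset R_d$ and $Y\subset W$ are spanned by monomials.
Choose a point $(f,\lambda)$ of the bundle near which all of them have
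constant rank. Let $\sN$ be the common kernel of the functionals
$\dot\lambda$, where $(\dot f,\dot\lambda)$ runs over the tangent space at
this point. A tangent vector with $\dot\lambda=0$ has
$\dot f\in B_\lambda^P$. Since the tangent space has dimension greater than
$P\dim W$, we get (i).

Suppose $x\in X$ and $y\in Y$ satisfy $\lambda(xY)=\lambda(Xy)=0$. Along a
curve $(f_s,\lambda_s)$ through our point, constancy of the rank lets us
extend $x$ smoothly to $x_s\in X$ with $\lambda_s(x_sY)=0$. Differentiating
gives $\dot\lambda(xy)=-\lambda(\dot xy)=0$. So $xy\in\sN$. Taking $X=R_d$
and $Y=W$ proves (ii). For (iii), take $X=W_0:v$, $Y=vX$, $x=a$, and $y=va'$,
where $a,a'\in A_0\cap X$.
\end{proof}

Given $V\subset W$, let $\delta(A)$ be the codimension of $AV+S(A,W)$ in
$WR_d$. By the lemma, $P$ general elements generate $WR_d$ provided that, for
the span $V$ of $P$ general elements,
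\begin{equation}\label{eq:criterion}
\delta(A)\leq P\codim A\qquad\text{for every }A\subset R_d .
\end{equation}

Let $W$ be a nonzero lex segment. Multiplying $V$ and $W$ by $z_1$ does not
increase $\delta(A)$, because $S(A,z_1W)\supset z_1S(A,W)$. In bounding
$\delta$ we may therefore divide by a power of $z_1$ and assume
\begin{equation}\label{eq:normal}
W=z_1R_{m-1}\oplus\bar W,\qquad WR_d=z_1R_{m+d-1}\oplus\bar W\bar R_d,
\end{equation}
where $\bar W\subset\bar R_m$ is a lex segment, possibly zero. Let
$\bar\delta$ be defined using $\bar V\subset\bar W$. We claim that for
$m\geq d+1$,
\begin{equation}\label{eq:step}
\delta(A)\leq\beta(A)+\bar\delta(\bar A).
\end{equation}
Indeed, $W:v$ always contains $z_1R_{d-1}$, and it equals $R_d$ if $z_1$
divides $v$. So $S(A,W)$ contains $z_1A^2R_{m-d-1}+z_1^2(A^-)^2R_{m-d}$. If
$z_1$ does not divide $v$, then $W:v=z_1R_{d-1}\oplus(\bar W:v)$. So the
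restriction of $AV+S(A,W)$ contains $\bar A\bar V+S(\bar A,\bar W)$. This
proves the claim. Note that general elements of $W$ restrict to general
elements of $\bar W$.

\begin{lemma}\label{lemma:small}
If $W\subset R_m$ is a lex segment and $m\leq d+1$, then $2^e$ general
elements of $W$ generate $WR_d$.
\end{lemma}

\begin{proof}
Use induction on $e$, the case $e=0$ being trivial. Assume \eqref{eq:normal}.
If $m\leq1$, then $\dim W\leq e+1\leq2^e$. Otherwise it suffices to treat
$d=m-1$. Comparing factors shows that $b_e(2d-1)\leq2^eL^-$ and
$b_{e-1}(2d)\leq2^{e-1}\bar L$. By \eqref{eq:beta} and \eqref{eq:crude},
\[
\beta(A)\leq2^e\codim A^-+2^{e-1}\codim\bar A .
\]
By induction, $2^{e-1}$ elements of $\bar V$ generate $\bar W\bar R_d$, so
$\bar\delta(\bar A)\leq\codim\bar A\bar V\leq2^{e-1}\codim\bar A$. Now
\eqref{eq:step} gives \eqref{eq:criterion} with $P=2^e$.
\end{proof}

For $e\geq1$, let $D=D_e$ be the least nonnegative integer with
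$b_e(D)\geq2^eL$, and put $D_0=0$. Then $D\geq2d+1$, and $D_{e-1}\leq D_e$ by
\eqref{eq:ratios}. The binomial theorem gives
$2^e\leq b_e(D)\leq(5/4)^e5^D$, so $D\geq e/4$. Since
$b_e(j)/b_e(j-1)=1+e/j$, it follows that
\begin{equation}\label{eq:D}
b_e(D)\leq5\cdot2^eL,\qquad b_e(D+1)\leq25\cdot2^eL .
\end{equation}

\begin{prop}\label{prop:approx}
Let $W\subset R_m$ be a lex segment, let $M=\dim WR_d$, and let $V$ be spanned
by at least $2^e$ general elements of $W$. There is a number $M^*$ with
\[
M\leq M^*\leq M+25\cdot2^eL,\qquad M^*\leq b_e\bigl(\max(m+d,D_e+1)\bigr),
\]
such that every $A\subset R_d$ satisfies
\begin{equation}\label{eq:approx}
\delta(A)\leq\tau M^*,\qquad\delta(A)\leq\tau M+5\cdot2^e\dim A .
\end{equation}
\end{prop}

\begin{proof}
If $e=0$ or $W=0$, take $M^*=M$. Otherwise assume \eqref{eq:normal}, and put
$E=\max(m+d,D_e+1)$. By induction we have numbers
$\bar M\leq\bar M^*\leq b_{e-1}(E)$ for $\bar W$.

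Suppose $m+d\leq D_e$, and take $M^*=b_e(E)$. The bounds on $M^*$ follow from
\eqref{eq:D}. So does the second inequality in \eqref{eq:approx}, because
$\delta(A)\leq M=\tau M+(M/L)\dim A$. If $m\leq d+1$, then
Lemma~\ref{lemma:small} gives $\delta(A)\leq2^e\tau L\leq\tau M^*$. If
$m>d+1$, the first inequality follows from \eqref{eq:step} and
Lemma~\ref{lemma:key} with $Y=b_{e-1}(E)$.

Suppose $m+d>D_e$. Then $M=b_e(E-1)+\bar M$, and we take
$M^*=b_e(E-1)+\bar M^*$. The two inequalities follow from \eqref{eq:step} and
Lemma~\ref{lemma:key} with $Y=\bar M^*$ and $Y=\bar M$, respectively.
\end{proof}

So far we have discarded the negative term in Lemma~\ref{lemma:key}. We now
use it to absorb the errors in \eqref{eq:approx}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Write the extremal segment for $P$ in the form \eqref{eq:normal} with
$\bar W\neq\bar R_m$, and put $E=m+d$. Then $M=\dim WR_d\leq LP<b_e(E)$. In
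particular $E\geq D_e\geq\max(2d+1,e/4)$. Hence
\[
\frac{b_e(E-1)}{L}>\frac{E}{E+e}\,P
\geq2^e\left(1-\frac{e}{2d}+\frac{15n^3}{d}\right)
\geq2^e\left(1+\frac{15e^3}{d}\right).
\]
So Lemma~\ref{lemma:key} applies with $\gamma d/e^3\geq30\cdot2^{e-1}$.

Let $V$ be spanned by $P$ general elements. Apply
Proposition~\ref{prop:approx} to $\bar W$, and then use \eqref{eq:step} and
Lemma~\ref{lemma:key} with $Y=\bar M^*$ and with $Y=\bar M$. Since
$\dim\bar A\leq\omega\bar L$, we get
\[
\delta(A)\leq\tau M+2^{e-1}\bar L\bigl(\min(25\tau,5\omega)-30\tau\omega\bigr).
\]
As $\tau+\omega\geq1$, either $\omega\geq5/6$ or $\tau\geq1/6$. In both cases
the last term is at most zero. Thus $\delta(A)\leq\tau LP$, which is
\eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
For large $P$, the largest value of $N_++N_-$ is the integer $k$ with
$\mu(k)\leq LP<\mu(k+1)$. Choose $m$ with $b_e(m)\leq k<b_e(m+1)$. Since
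$\mu(k)-k$ is nondecreasing,
\[
b_e(m+d)-b_e(m)\leq LP-k\leq b_e(m+1+d)-b_e(m+1).
\]
Both bounds are asymptotic to $d\,m^{e-1}/(e-1)!$, and $m^e\sim e!\,LP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Suppose a space of forms $U$ has $\dim U\geq b_e(x)$, $x\geq0$, and its
restriction to a general line has dimension at least $x+1+y$. Then for
$i\geq1$,
\begin{equation}\label{eq:excess}
\dim UR_i\geq b_e(x+i)+y\,b_{e-1}(i-1).
\end{equation}
For $e=1$ this is \eqref{eq:sum}. In general,
$\dim UR_l-\dim UR_{l-1}$ is at least the dimension of the restriction of
$UR_l$ to a general hyperplane. So \eqref{eq:excess} follows from
Lemma~\ref{lemma:green}\,(i) by induction on $e$ and summation over $l$.

Fix $2\leq P<2^e$ and let $d\to\infty$. Let $a$ be the largest integer with
$b_e(a+d)\leq LP$. Then
\begin{equation}\label{eq:a}
a=(P^{1/e}-1)d+O(1),\qquad LP-b_e(a+d)=O(d^{e-1}).
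\end{equation}
The pair $(P,b_e(a)-P)$ satisfies \eqref{eq:main}. Suppose it occurs, and take
$V\subset W\subset R_m$ as in Lemma~\ref{lemma:reduce}. We may assume that $W$
has no common factor. Put $j=\lfloor d/2\rfloor$. By Lemmas~\ref{lemma:green}
and~\ref{lemma:line}, we can apply \eqref{eq:excess} to $U=WR_j$ with $x=a+j$
and $y=\min(j,m-a)$. Thus
\[
LP\geq\dim WR_d\geq b_e(a+d)+\min(j,m-a)\,b_{e-1}(d-j-1).
\]
By \eqref{eq:a}, $m\leq a+O(1)$, and so $d-m\geq(2-P^{1/e})d-O(1)$. Two basis
elements $f_1,f_2$ of $V$ satisfy the relations $(hf_2)f_1-(hf_1)f_2=0$ for
all $h\in R_{d-m}$. Therefore
$b_e(a+d)\leq\dim VR_d\leq LP-b_e(d-m)$. Since $b_e(d-m)$ has order $d^e$,
this contradicts \eqref{eq:a}.
\end{proof}

\section{All signature pairs for $n=3$}

In this section $e=2$ and we prove Theorem~\ref{thm:three}. Let
$V\subset W\subset R_m$ be as in Lemma~\ref{lemma:reduce}. A common factor of
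$V$ divides every element of $W$, so we may assume there is none. If
$P\leq2$, then $V$ generates either $R$ or a complete intersection of
codimension two. Such an ideal is saturated, so $W=V$ and $N_-=0$. (This is
the argument of~\cite{BGS}.) Two lemmas cover the remaining cases.

\begin{lemma}
If $n=3$ and $P\geq4$, then the extremal segment $W$ contains $P$ elements
that generate $WR_d$.
\end{lemma}

\begin{proof}
For $P=4$ we have $W=z_1R_{d+1}\oplus\C z_2^{d+2}$, since
$b_2(2d+1)+d+1=4L$. Choose a basis $x_1,x_2,x_3$ of $R_1$ with sum $z_2$. By
Stanley's theorem~\cite{Stanley}, multiplication by $z_2^{3d-2i}$ on
$R/(x_1^{d+1},x_2^{d+1},x_3^{d+1})$ is a bijection from degree $i$ to degree
$3d-i$ for $0\leq i\leq3d/2$. Taking $i=d-1$, we see that $z_2^{d+2}$ and the
three forms $z_1x_j^{d+1}$ generate $WR_d$.

Let $P\geq5$. Write $W$ as in \eqref{eq:normal} with $\bar W\neq\bar R_m$,
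and put $E=m+d$ and $\bar M=\dim\bar W\bar R_d$. Since
$4L\leq b_2(2d+2)\leq5L<b_2(E)$, we have $E\geq2d+3$, and
Lemma~\ref{lemma:key} applies. Also
\[
P\geq\frac{E(E+1)}{(d+1)(d+2)}\geq\frac{E+1}{d+1}\geq\frac{\bar M}{d+1}.
\]
Suppose the lemma fails, and take $f,\lambda,\sN$ from
Lemma~\ref{lemma:tangent}, with $\bar f_1\neq0$ if $\bar W\neq0$. Put
$A=A_\lambda$, $B=B_\lambda$, and $A_0=\{a\in R_d:\lambda(az_1R_{m-1})=0\}$.
Let $\tau$ and $\theta$ refer to $A_0$, and put $q=\dim A_0/A$. The space
$B\cap z_1R_{m-1}$ has codimension $\tau L$ in $z_1R_{m-1}$, so $\bar B$ has
codimension $q$ in $\bar W$. Moreover $\codim\bar A\leq\theta(d+1)+q$.

We claim that $\codim\bar A\bar B\leq\theta\bar M+Pq$ in $\bar W\bar R_d$. We
may assume $\bar W\neq0$, so that $\bar B\neq0$ and $\bar M=\dim\bar W+d$. If
$\bar A\neq0$, then \eqref{eq:sum} bounds the codimension by
$\theta(d+1)+2q$. If $\bar A=0$, then $1\leq\theta+q/(d+1)$, and we multiply
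by $\bar M$. This proves the claim.

Since $\sN$ contains $S(A_0,z_1R_{m-1})$ and $AB$, Lemma~\ref{lemma:key} now
gives
\[
\codim\sN\leq\beta(A_0)+\theta\bar M+Pq\leq P(\tau L+q)=P\codim A.
\]
This contradicts Lemma~\ref{lemma:tangent}\,(i).
\end{proof}

\begin{lemma}
If $n=3$ and $P=3$, then the largest possible value of $k=\dim W$ in
Lemma~\ref{lemma:reduce} is $\lfloor(d+4)(d+5)/6\rfloor$.
\end{lemma}

\begin{proof}
We begin with a standard duality; compare~\cite{Sernesi}. Let three forms of
degree $m$ without common factor generate an ideal $I$. Let $J$ be its
saturation, the ideal of a finite or empty scheme $Z\subset\bP^2$, and put
$Q=J/I$. The kernel $K$ of $\sO^3\to\sI_Z(m)$ is reflexive, hence a vector
bundle. It has rank two and determinant $\sO(-m)$, and $H^1(K(i))=Q_{m+i}$.
Serre duality gives perfect pairings
\begin{equation}\label{eq:dual}
Q_i\times Q_{3m-3-i}\to\C
\end{equation}
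for which multiplication by a form is self-adjoint. Also, the Hilbert
function of $R/J$ is nondecreasing.

Put $y=d+3-m$ and $m'=m-y=2m-3-d$, and define
\[
F(y)=b_2(m)-b_2(m')=\tfrac12\,y\,(2d+9-3y).
\]
The maximum of $F$ on $\Z$ is $\lfloor(d+4)(d+5)/6\rfloor$. It is attained at
an integer with $(d+3)/3\leq y\leq(d+6)/3$, for which $0\leq m'<m$.

For this $y$, let $Z$ consist of $b_2(m')$ distinct points lying on no curve
of degree $m'$. Then $\sI_Z$ is $(m'+1)$-regular. So $\sI_Z(m)$ is generated
by its space of sections $W$, which has dimension $F(y)$. Three general
sections generate it, since it is a line bundle away from $Z$ and needs two
generators at each point of $Z$. As $Q_{m'}=0$, \eqref{eq:dual} gives
$Q_{m+d}=0$. Hence these three sections generate $WR_d$.

For the upper bound, suppose $V\subset W\subset R_m$ have no common factor,
$VR_d=WR_d$, and $k>(d+4)(d+5)/6$. Then $k\geq6$, and $k$ exceeds every value
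of $F$ on $\Z$. Use the notation above for the ideal $I$ generated by $V$, so
that $W\subset J_m$. Let $w$ be the dimension of the restriction of $W$ to a
general line. By Lemma~\ref{lemma:line},
\begin{equation}\label{eq:growth}
\dim WR_i\geq k+\sum_{j=1}^i\min(w+2j,\,m+j+1).
\end{equation}
We claim that for some integer $y\geq1$,
\begin{equation}\label{eq:claim}
k\leq F(y)+\binom{\kappa}{2}-\binom{y+1}{2}+1,
\qquad\text{where }\kappa=(d+4-y-w)_+ .
\end{equation}

If $m\geq d+3$, use \eqref{eq:growth} with $i=d$, replace $m$ by $d+2$ on
the right, and note that $\dim WR_d\leq3L$. This gives \eqref{eq:claim} with
$y=1$, because $3L-\sum_{j=1}^d(d+3+j)=F(1)$.

If $m\leq d+2$, take $y=d+3-m$. We cannot have $m'<0$. Otherwise there is an
$m_1\geq m$ with $2m_1-3-d\in\{-1,-2\}$, and $k\leq b_2(m_1)=F(d+3-m_1)$. Put
$s=\dim J_{m'}$. For $i\geq m'$ we have $\dim J_i\leq b_2(i)-b_2(m')+s$.
Taking $i=m$ shows that $s\geq1$. Since $WR_{m-2}R_{y-1}=WR_d\subset I$, the
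image of $WR_{m-2}$ in $Q_{2m-2}$ is orthogonal to
$J_{m'}R_{y-1}\subset J_{m-1}=Q_{m-1}$. By \eqref{eq:sum}, the latter space
has dimension at least $s+\binom{y+1}2-1$. Hence
\[
\dim WR_{m-2}\leq b_2(2m-2)-b_2(m')-\binom{y+1}2+1 .
\]
On the other hand, \eqref{eq:growth} gives
$\dim WR_{m-2}\geq k+b_2(2m-2)-b_2(m)-\binom\kappa2$. This proves the claim.

Since $k>F(y)$, \eqref{eq:claim} forces $\kappa\geq y+1$. Write
$k=x^2/2-1/8$ with $x\geq7/2$. Lemma~\ref{lemma:green}\,(i) gives
$w\geq x-\frac12$. So we may replace $\kappa$ in \eqref{eq:claim} by the
number $d+\frac92-y-x$, which is at least $\kappa$. In particular,
$d+4-x>0$. Expanding, we get
\[
\frac{x^2}{2}\leq\frac{(d+4-x)^2}{2}+1+\frac{y(2x-3y)}{2}
\leq\frac{(d+4-x)^2}{2}+1+\frac{x^2}{6}.
\]
Our assumption on $k$ implies $d+\frac92<\sqrt3\,x<\frac74x$. Therefore
\[
\frac{x^2}{3}<\frac12\left(\frac{3x}{4}-\frac12\right)^2+1
=\frac{9x^2}{32}-\frac{3(x-3)}{8},
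\]
which is false for $x\geq3$.
\end{proof}

\section{Diagonal case for $n=3$}

A diagonal $r$ has the form $p(|z_1|^2,|z_2|^2,|z_3|^2)$, where the real
polynomial $p$ has $N_+$ positive and $N_-$ negative coefficients. The
hypothesis of Theorem~\ref{thm:diag} says that $p\cdot(x_1+x_2+x_3)^d$ has no
negative coefficient. Put $T=\lfloor(d+2)^2/3\rfloor$,
$a=\lfloor(d+2)/3\rfloor$, and $c=a(a+1)/2$. If integers $l_1,\dots,l_g$ have
sum $d+2$, then
\begin{equation}\label{eq:turan}
\sum_{i<j}l_il_j\leq T+c(g-3).
\end{equation}
This follows by summing the inequalities $(l_i-a)(l_i-a-1)\geq0$, which are
all equalities when $d+2$ is split into three nearly equal parts. Note also
that $T-2c\geq2a^2-a\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
The hypothesis holds for each homogeneous part of $p$, and the resulting
inequalities can be added. So assume $p$ is homogeneous, and set $x_3=1$. List
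the monomials with positive coefficients as $v_1,\dots,v_P$ in order of
nonincreasing degree. By hypothesis, the product of any monomial of $p$ with
a monomial of degree at most $d$ has the form $v_jh$ with $\deg h\leq d$.

Assign each monomial of $p$ to the first $v_i$ that divides it. Let $I_i$ be
the monomial ideal $(v_1,\dots,v_{i-1}):v_i$ in $\C[x_1,x_2]$, and let $g_i$
be its number of minimal generators. At most two of these are pure powers.
Each of the others is $v_j/v_i$, where $v_j$ is a minimal generator of
$(v_1,\dots,v_{i-1})$ but not of $(v_1,\dots,v_i)$. A given $v_j$, $j<P$,
arises in this way at most once. Hence
\begin{equation}\label{eq:gens}
\sum_{i=2}^Pg_i\leq3(P-1).
\end{equation}

Suppose $v_iu$ is assigned to $v_i$, so that $u\notin I_i$. Let $u'$ be a
monomial with $\deg u'\leq d$ and $uu'\notin I_i$. Then $v_iuu'=v_jh$ with
$j\geq i$ and $\deg h\leq d$, and so $\deg uu'\leq d$. Thus $\deg u\leq d$,
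and if $u\neq1$, every multiple of $u$ of degree $d+1$ lies in $I_i$. In that
case $u$ divides a monomial of degree at most $d$ that is maximal, under
divisibility, among the monomials outside $I_i$.

As $I_1=0$, only one monomial is assigned to $v_1$. For $i\geq2$ there are
$g_i-1$ maximal monomials outside $I_i$. If none has degree at most $d$, then
at most $1\leq T+c(g_i-3)$ monomials are assigned to $v_i$. Otherwise, with
$g=g_i$, there are $0\leq p_1\leq\dots\leq p_{g-1}\leq d$ such that each $u$
divides some $x_1^{p_j}x_2^{d-p_j}$. Put $p_0=-1$, $p_g=d+1$, and
$l_j=p_j-p_{j-1}$. The number of such divisors is the left side of
\eqref{eq:turan}, so it is again at most $T+c(g_i-3)$. Summing and using
\eqref{eq:gens}, we get $N_++N_-\leq1+T(P-1)$, as required.

Sharpness is stated in~\cite{HL} without proof. It follows from the L-shaped
tilings of Wong and Coppersmith~\cite{WC}. Split $d+2=l_1+l_2+l_3$ into
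nearly equal parts. The vectors $(l_1,l_3)$ and $(l_1+l_2,-l_2)$ generate a
lattice $\Lambda\subset\Z^2$ of index $T$, which also contains
$(-l_2,l_2+l_3)$. In any coset choose $(i,j)$ with $i,j\geq0$ and $i+j$
minimal. Subtracting any of these three vectors must produce a negative
entry. So $i<l_1+l_2$, $j<l_2+l_3$, and either $i<l_1$ or $j<l_3$. Hence
$i+j\leq d$.

For $|\alpha|=m$, give $x^\alpha$ a large positive coefficient if
$(\alpha_1,\alpha_2)\in\Lambda$ or some $\alpha_i<d$, and the coefficient
$-1$ otherwise. Every monomial of degree $m+d$ is then divisible by a
monomial with a positive coefficient, so the resulting $p$ satisfies the
hypothesis. As $m\to\infty$, its ratio $N_-/N_+$ tends to $T-1$.
\end{proof}

\end{document}
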